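\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\Poi}{\mathcal P}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sinc}{\operatorname{sinc}}
\numberwithin{equation}{section}

\begin{document}

\title{Robust interpolation, and sharp constants in Beurling's density theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that any $n$ nodes in $[-1,1]$ carry data $\pm1$ such that every polynomial of degree at most $n+r$ fitting all but $r$ of the data has sup norm at least $\frac2\pi\log\frac nr-O(1)$. This is optimal up to the $O(1)$ term. It determines the best parameter in Erd\H os's robust interpolation problem up to a constant factor, and in particular gives the exponent left open by Yang.

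We also find the sharp constant $\frac2\pi$ in the quantitative forms of Beurling's sampling and interpolation theorems. For sampling we obtain the next term: among sets of density one, the least sampling constant for functions of type $\pi(1-\eps)$ is $\frac2\pi(\log\frac1\eps+\gamma+\log\frac8\pi)+o(1)$. The proofs build on Tao's combination of Bernstein theory with the residue theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Sampling and interpolation in Bernstein spaces}

For $\sigma>0$, let $\B_\sigma$ be the space of entire functions that are real on $\R$ and obey $f(z)=O(e^{\sigma|\Im z|})$, with the norm $\|f\|=\sup_\R|f|$. Let $\Lambda\subset\R$. The \emph{sampling constant} $K_s(\Lambda,\sigma)$ is the least $K$ such that $\|f\|\le K\sup_\Lambda|f|$ for all $f\in\B_\sigma$. The \emph{interpolation constant} $K_i(\Lambda,\sigma)$ is the infimum of those $K$ such that every function from $\Lambda$ to $[-1,1]$ extends to some $f\in\B_\sigma$ with $\|f\|\le K$. We write
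$$D^-(\Lambda)=\liminf_{\ell\to\infty}\inf_{|J|=\ell}\frac{\#(\Lambda\cap J)}\ell,\qquad D^+(\Lambda)=\limsup_{\ell\to\infty}\sup_{|J|=\ell}\frac{\#(\Lambda\cap J)}\ell,$$
where $J$ ranges over intervals.

Beurling \cite{beurling} proved, for uniformly discrete $\Lambda$, that $K_s$ is finite exactly when $D^-(\Lambda)>\sigma/\pi$, and $K_i$ is finite exactly when $D^+(\Lambda)<\sigma/\pi$. To measure how the constants blow up at the critical density, put
$$K_s(\eps)=\inf_{D^-(\Lambda)\le1}K_s(\Lambda,\pi(1-\eps)),\qquad K_i(\eps)=\inf_{D^+(\Lambda)\ge1}K_i(\Lambda,\pi(1+\eps)).$$
Olevskii and Ulanovskii \cite{ou} showed that both quantities have order $\log\frac1\eps$. The natural candidate for an extremizer is the lattice.

\begin{example}[The integers]\label{lattice}
For an integer $m\ge1$ and a bounded real sequence $(a_k)$, consider the classical series
\begin{equation}\label{series}
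\sum_{k\in\Z}a_k\sinc(\pi(x-k))\sinc\frac{\pi(x-k)}m .
\end{equation}
Its sum lies in $\B_{\pi(1+1/m)}$ and equals $a_k$ at $x=k$. If $a_k=f(k)$ with $f\in\B_{\pi(1-1/m)}$, then the sum is $f(x)$, by Shannon's formula applied to $u\mapsto f(u)\sinc\frac{\pi(x-u)}m$. Grouping the terms by $k$ modulo $m$, we bound \eqref{series} in magnitude by $\sup_k|a_k|$ times
$$\frac{|\sin\pi x|}m\sum_{k=0}^{m-1}\frac1{|\sin(\pi(x-k)/m)|}.$$
This is the Lebesgue function of the $m$-th roots of unity. It is largest at $x=1/2$, where it equals $\kappa(1/m)+O(1/m)$ (see \cite{gronwall,brutman}). Here
$$\kappa(\eps):=\frac2\pi\Big(\log\frac1\eps+\gamma+\log\frac8\pi\Big)$$
and $\gamma$ is Euler's constant. Taking $m=\lceil1/\eps\rceil$ gives
\begin{equation}\label{upper}
K_s(\eps),\ K_i(\eps)\le\kappa(\eps)+O(\eps).
\end{equation}
\end{example}

\subsection{A problem of Erd\H os on robust interpolation}

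For Lagrange interpolation at $n$ nodes in $[-1,1]$, Faber \cite{faber} proved that the Lebesgue constant is $\gg\log n$. Erd\H os \cite{erdos61} obtained the sharp form $\frac2\pi\log n-O(1)$, and Tao \cite{tao} recently localized this bound to subintervals.

Erd\H os \cite[p.~72]{erdos68}, \cite[Problem 1133]{bloom} asked whether Faber's obstruction survives if one may both raise the degree and discard some data. Given $H\ge1$, let $\eps_*(H)$ be the supremum of the $\eps\in(0,1)$ with the following property. For all large $n$, any $n$ distinct nodes in $[-1,1]$ carry data in $[-1,1]$ such that every polynomial of degree less than $(1+\eps)n$ that fits at least $(1-\eps)n$ of the data has sup norm greater than $H$.

Erd\H os's assertion that $\eps_*(H)>0$ was deduced from Beurling's theorem in an unsigned 2026 manuscript, described in \cite{yang}. Using \cite{ou}, Yang \cite{yang} then proved
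$$e^{-A(1+H)}\le\eps_*(H)\le e^{-\pi(H-3)/2}\qquad(H>3)$$
with an unspecified absolute constant $A$. For the variant in which the nodes must be the Chebyshev--Lobatto grid, Yang obtained the lower bound $\gg H^{-1}e^{-\pi H/2}$. The coefficient of $H$ for arbitrary nodes was left open.

\subsection{Main results, and a trigonometric model}

\begin{theorem}[Robust interpolation]\label{main}
Let $1\le r\le n$ be integers.
\begin{itemize}
\item[(i)] (Lower bound) For any distinct $x_1,\dots,x_n\in[-1,1]$ there are signs $a_1,\dots,a_n\in\{-1,1\}$ with the following property. If $p$ is a real polynomial of degree at most $n+r$, and $a_kp(x_k)\ge1$ for all but at most $r$ values of $k$, then
$$\|p\|_{[-1,1]}\ge\frac2\pi\log\frac nr-O(1).$$
\item[(ii)] (Sharpness) At the nodes $x_k=\cos\frac{(2k-1)\pi}{2n}$, any data in $[-1,1]$ are interpolated by some $p$ of degree at most $n+r$ with $\|p\|_{[-1,1]}\le\frac2\pi\log\frac nr+O(1)$.
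\end{itemize}
\end{theorem}

The implied constants are absolute. Part (ii) is not new in substance (cf.\ \cite{yang}). To prove it, apply \eqref{series} with $m=\lceil n/r\rceil$ in the variable $x=\frac{n\theta}\pi+\frac12$, placing at $k\in\Z$ the datum of the node $\cos\frac{(2k-1)\pi}{2n}$. The result is an even $2\pi$-periodic element of $\B_{n+r}$, hence a polynomial in $\cos\theta$ of degree at most $n+r$.

\begin{corollary}[The optimal parameter]\label{cor}
For $H\ge1$ one has $\eps_*(H)\asymp e^{-\pi H/2}$.
\end{corollary}

\begin{proof}
If $\eps\le ce^{-\pi H/2}$ with $c$ a small constant, apply part (i) with $r=\lceil\eps n\rceil$. If $Ce^{-\pi H/2}\le\eps<1$ with $C$ a large constant, apply part (ii) with $r=\lceil\eps n\rceil-1$.
\end{proof}

This removes the factor $H^{-1}$ from Yang's bound for Chebyshev--Lobatto grids as well. Our second theorem concerns Beurling's constants.

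\begin{theorem}[Sharp Beurling constants]\label{beur}
Let $0<\eps\le1/2$.
\begin{itemize}
\item[(i)] (Sampling) $K_s(\eps)=\kappa(\eps)+O(\eps^{1/2}\log\frac2\eps)$.
\item[(ii)] (Interpolation) $K_i(\eps)=\frac2\pi\log\frac1\eps+O(1)$.
\end{itemize}
\end{theorem}

Thus no set of density one improves on the sampling constant of the lattice by more than $o(1)$. We deduce part (ii) from Theorem \ref{main}, and part (i) from the following periodic model.

\begin{theorem}[Trigonometric model]\label{trig}
Let $X\subset\R/2\pi\Z$ consist of $2M$ points, let $0\le m<M$ be an integer, and put $\eps=1-m/M$. Then some real trigonometric polynomial $T$ of degree at most $m$ obeys $|T|\le1$ on $X$ and
$$\|T\|\ge\kappa(\eps)-O\Big(\eps^{1/2}\log\frac2\eps\Big).$$
\end{theorem}

\begin{remark}
We do not determine the constant term of $K_i(\eps)$, nor whether $e^{\pi H/2}\eps_*(H)$ has a limit.
\end{remark}

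\subsection{Proof sketch for the sampling bound}

We take two ideas from Tao \cite{tao}. The first is to work at a point where the node polynomial $P$ is extremal, and to use Bernstein theory to dominate $P$ there by a sinusoid. The second is to bound sums of $1/|P'(x_k)|$ from below by the residue theorem, in terms of the size of $1/P$ off the real axis \cite[\S2.3, \S8]{tao}. The division into microscopic, mesoscopic and macroscopic scales also follows that paper.

In \cite{tao} the two ideas serve different theorems. We use them together. A Poisson-weighted residue inequality (Lemma \ref{res}) bounds the residues of $g/P$ from below by $|g/P|$ at any one complex point, and the Duffin--Schaeffer inequality bounds $|P|$ from above at that point. No information about the spacing of the nodes is needed. For sampling, duality accounts for the surplus nodes by a factor $g$ of small type with real zeros. Such a factor can only grow as one leaves the real axis.

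\subsection{Proof sketch for the interpolation bound}

Here one extremal point is not enough, because the surplus degree lets $p$ vanish there. We create many by multiplying $P$ by a weighted Chebyshev polynomial. The data are the signs of the residues of $1/(PQ_1)$, where $Q_1$ vanishes at every third extremal point. Discarded nodes are removed by a square factor, which preserves these signs.

Each zero of $Q_1$ should now contribute a logarithm, but the zeros may crowd together and spoil this. That is the reason for keeping only every third point. The two omitted points between close zeros act as a nearly double zero of a numerator, which makes crowded poles weak. The remaining loss is then paid for by the macroscopic contribution.

\subsection{Notation}

The statements $X=O(Y)$, $X\ll Y$ and $Y\gg X$ all mean $|X|\le CY$ with $C$ absolute, unless a subscript indicates a dependence. We write $X\asymp Y$ if $X\ll Y\ll X$. We put $\sinc z=\frac{\sin z}z$, $x_+=\max(x,0)$ and $\Poi_t(x)=\frac t{\pi(x^2+t^2)}$.

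\section{Some complex analysis}

\subsection{Growth off the real axis}

We use two classical inequalities, due to Bernstein and to Duffin and Schaeffer; see \cite{ds} and \cite[\S1.1]{tao}.

\begin{theorem}[Bernstein theory]\label{dsthm}
If $F\in\B_\lambda$ and $\|F\|\le1$, then $\|F'\|\le\lambda$, and $|F(x+it)|\le\cosh\lambda t$ for all real $x,t$.
\end{theorem}

In the other direction, $|\sin(\alpha(x+it)-\beta)|$ is nondecreasing in $|t|$ for real $\alpha,\beta$. So is $|\sinc(\alpha(x+it))|$, by the product formula. The same is therefore true of products of such factors, and in particular of real trigonometric polynomials whose zeros in $\C$ are all real. We call this property \emph{vertical monotonicity}.

We also note, from the mean value theorem, that
\begin{equation}\label{tanh}
\frac{\sinh(\lambda-\beta)t}{\cosh\lambda t}\ge(\tanh\lambda t-\beta t)_+\qquad(0<\beta<\lambda,\ t>0).
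\end{equation}

\subsection{A residue inequality}

Let $\sigma>0$. Call a meromorphic function $R$ on $\C$ \emph{$\sigma$-decaying} if it is real on $\R$, its poles are real and simple, and $e^{\sigma|\Im z|}R(z)$ is bounded on the union of $\{|\Im z|\ge1\}$ with a family of vertical lines that is unbounded in both directions. We associate to $R$ the measure
$$\mu_R=\sum_\xi|\operatorname{Res}(R,\xi)|\,\delta_\xi.$$
If $g\in\B_\tau$ with $\tau<\sigma$, then $gR$ is $(\sigma-\tau)$-decaying and $\mu_{gR}=|g|\mu_R$.

\begin{lemma}[Residues dominate values]\label{res}
If $R$ is $\sigma$-decaying, $x\in\R$ and $t>0$, then
\begin{equation}\label{point}
\int_\R\frac{t\,d\mu_R(\xi)}{(\xi-x)^2+t^2}\ge\sinh(\sigma t)\,|R(x+it)|.
\end{equation}
If in addition $R$ has period $\Omega$, then
\begin{equation}\label{line}
\pi\mu_R([0,\Omega))\ge\sinh(\sigma t)\int_0^\Omega|R(x+it)|\,dx.
\end{equation}
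\end{lemma}

\begin{proof}
Put $w=x+it$, and integrate
$$\frac{R(z)e^{-i\sigma z}}{(z-w)(z-\bar w)}$$
around large rectangles whose vertical sides lie on the given lines. The integrand is $O(|z|^{-2})$ on these contours, so the sum of the enclosed residues tends to zero. The residues at $w$ and $\bar w$ have magnitudes $|R(w)|e^{\sigma t}/2t$ and $|R(w)|e^{-\sigma t}/2t$. The triangle inequality gives \eqref{point}, and integration in $x$ gives \eqref{line}.
\end{proof}

This estimate is a dual form of the classical bounds for approximating $1/(z-w)$ by functions of exponential type.

\section{Proof of the trigonometric model}

In this section we prove Theorem \ref{trig}. We may assume that $\eps$ is small, since otherwise $T=1$ suffices.

\subsection{Duality}

Let $P$ be a real trigonometric polynomial of degree $M$ with zero set $X$. After translating and normalizing, we may assume that $P(0)=\|P\|=1$. Let $S$ be the maximum of $T(0)$ over real trigonometric polynomials $T$ of degree at most $m$ with $|T|\le1$ on $X$.

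By linear programming duality, $S$ is the minimum of $\sum_{\xi\in X}|c_\xi|$ over all identities $T(0)=\sum_{\xi\in X}c_\xi T(\xi)$ valid in degree at most $m$. The minimum is attained at a basic solution, which is supported on a set $X'\subset X$ of $2m+1$ points. The $c_\xi$ are then the values at $0$ of the Lagrange basis functions for $X'$. Thus, for every $\xi\in X$,
$$|c_\xi|=\frac{|g_0(\xi)|}{2|P'(\xi)\sin(\xi/2)|},\qquad g_0(z):=\prod_{\zeta\in X\setminus X'}\frac{\sin((\zeta-z)/2)}{\sin(\zeta/2)}.$$

Put $g(z)=g_0(z)\sinc(z/2)$ and $R=g/P$. Then $g\in\B_{M-m}$ and $g(0)=1$, and $g$ is vertically monotone. Since $\sum_{j\in\Z}(\xi+2\pi j)^{-2}=(2\sin(\xi/2))^{-2}$, we have
$$S=\int_\R\frac{d\mu_R(\xi)}{|\xi|}.$$
This integral is invariant under dilations. We may therefore rescale so that $g\in\B_1$ and $P\in\B_\lambda$, where $\lambda=1/\eps$. Now $R$ is $(\lambda-1)$-decaying.

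Let $V(x+it)$ denote the left side of \eqref{point}. Then
\begin{equation}\label{SV}
\frac\pi2S=\int_0^\infty V(it)\,\frac{dt}t.
\end{equation}
By \eqref{point}, Theorem \ref{dsthm}, vertical monotonicity and \eqref{tanh},
\begin{equation}\label{V}
V(x+it)\ge|g(x)|(\tanh\lambda t-t).
\end{equation}
We split \eqref{SV} at the height $u=\lambda^{-1/2}\log\lambda$.

\subsection{Small heights}

Integration by parts and the classical evaluation $\int_0^\infty\frac{\log s}{\cosh^2s}\,ds=-\gamma-\log\frac4\pi$ give
$$\int_0^U\tanh s\,\frac{ds}s=\log U+\gamma+\log\frac4\pi+O(e^{-U})\qquad(U\ge1).$$
Hence \eqref{V} with $x=0$ yields
\begin{equation}\label{small}
\int_0^uV(it)\,\frac{dt}t\ge\log(\lambda u)+\gamma+\log\frac4\pi-O(u).
\end{equation}

\subsection{Large heights}

Let $\tau=\lambda^{-1}\log\lambda$, so that \eqref{V} gives $V(x+i\tau)\ge(1-O(\tau))|g(x)|$. For $t\ge u$, the semigroup property of the Poisson kernel and the bound $\Poi_{t-\tau}\ge(1-\tau/t)\Poi_t$ give
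$$V(it)=\int_\R\Poi_{t-\tau}(x)V(x+i\tau)\,dx\ge(1-O(\lambda^{-1/2}))\int_\R\Poi_t(x)|g(x)|\,dx.$$
Integrating in $t$, we obtain
\begin{equation}\label{large}
\int_u^\infty V(it)\,\frac{dt}t\ge(1-O(\lambda^{-1/2}))\int_\R\frac{|g(x)|}{\pi|x|}\arctan\frac{|x|}u\,dx.
\end{equation}

Because of the sinc factor, $g(z)$ is bounded by a multiple of $e^{|\Im z|}/|z|$. For $0<|x|<\pi/2$, the residues of $g(z)/(z\sin(z-x))$ therefore sum to zero. This says that
$$\sum_{j\in\Z}(-1)^j\frac{g(x+j\pi)}{x+j\pi}=\frac1{\sin x}.$$
As $|x+j\pi|\ge|x|$ for all $j$, the integral on the right of \eqref{large} is at least
$$\frac2\pi\int_0^{\pi/2}\frac{\arctan(x/u)}{\sin x}\,dx=\log\frac\pi{2u}+\int_0^{\pi/2}\Big(\frac1{\sin x}-\frac1x\Big)dx+O(u)=\log\frac2u+O(u).$$
Adding \eqref{small}, we conclude that
$$\frac\pi2S\ge\log\lambda+\gamma+\log\frac8\pi-O(\lambda^{-1/2}\log\lambda).$$
This proves Theorem \ref{trig}.

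\section{Reduction to a bound on residues}

We will deduce Theorem \ref{main}(i) from the following estimate.

\begin{proposition}[Poles at extremal points]\label{key}
Let $\lambda>1$, and let $F,G,h$ be functions of period $\Omega$ with the following properties.
\begin{itemize}
\item[(a)] $F\in\B_\lambda$ and $\|F\|\le1$.
\item[(b)] $G\in\B_1$, and all zeros of $G$ are real.
\item[(c)] $h(z)=\sum_{y\in Y}\frac{b_y}{z-y}$, summed symmetrically. Here $Y\subset\R$ is discrete and $\Omega$-periodic, $b_y>0$, and $|F(y)|=1$ for all $y\in Y$.
\item[(d)] Between any two points of $Y_*:=\{y\in Y:G(y)\ne0\}$ there are at least two zeros of $G$, counted with multiplicity.
\item[(e)] $R:=Gh/F$ is $(\lambda-1)$-decaying.
\end{itemize}
Then
$$\mu_R([0,\Omega))\ge\Big(\frac2\pi\log\lambda-O(1)\Big)\mu_R(Y_*\cap[0,\Omega)).$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}(i), assuming Proposition \ref{key}]
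Let $P(x)=\prod_k(x-x_k)$ and $s=3r+2$. Choose a real monic polynomial $q$ of degree $3s-1$ minimizing $N:=\|Pq\|_{[-1,1]}$. There are points $y_1<\dots<y_{3s}$ of $[-1,1]$ at which $|Pq|=N$ and $q$ alternates in sign. Indeed, otherwise some polynomial of degree at most $3s-2$ would have the sign of $q$ wherever $|Pq|=N$, and subtracting a small multiple of it from $q$ would decrease $N$. No $y_j$ is a node.

Factor $Q(x)=\prod_j(x-y_j)$ as $Q_0Q_1$, where $Q_1$ is monic with the $s$ zeros $y_2,y_5,\dots,y_{3s-1}$. Define
$$a_k=\operatorname{sgn}\big(P'(x_k)Q_1(x_k)\big).$$

Let $p$ be as in the theorem, and let $D$ be the set of $k$ with $a_kp(x_k)<1$, so that $|D|\le r$. Put
$$P_D(x)=\prod_{k\in D}(x-x_k),\qquad R_0=\frac{P_D^2}{PQ_1}.$$
The poles of $R_0$ are simple. They are the nodes $x_k$ with $k\notin D$, where the residue has sign $a_k$, and the zeros of $Q_1$. Let $S_0$ be the sum of the magnitudes of all the residues. Let $B_0>0$ be the part of this sum coming from the zeros of $Q_1$.

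Since $\deg(pP_D^2)\le n+3r=\deg(PQ_1)-2$, the residues of $pR_0$ sum to zero. The nodes contribute at least $S_0-B_0$ to this sum, so
\begin{equation}\label{dual}
S_0-B_0\le\|p\|_{[-1,1]}B_0.
\end{equation}

We now pass to the angular variable. Set
$$F(z)=\frac{(Pq)(\cos z)}N,\qquad G(z)=(Q_0P_D^2)(\cos z),\qquad h(z)=-\sin z\,\frac{q(\cos z)}{Q(\cos z)}.$$
Here $F$ and $G$ are trigonometric polynomials of degrees $M=n+3s-1$ and $d=2s+2|D|$, and $G$ has only real zeros.

Write $q/Q=\sum_j\beta_j/(x-y_j)$. By alternation the $\beta_j$ have a common sign, and they sum to $1$, so they are positive. With $y_j=\cos\theta_j$ we have
$$h(z)=\sum_j\frac{\beta_j}2\Big(\cot\frac{z-\theta_j}2+\cot\frac{z+\theta_j}2\Big),$$
which gives (c). The set $Y_*$ consists of the zeros of $Q_1(\cos z)$. Between consecutive points of $Y_*$ there are two zeros of $Q_0(\cos z)$, which gives (d). This remains true across $z=0$ and $z=\pi$, because $y_1$ and $y_{3s}$ are zeros of $Q_0$.

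Finally,
$$R(z)=\frac{G(z)h(z)}{F(z)}=-N\sin z\,R_0(\cos z)$$
is $(M-d)$-decaying, where $M-d=n+s-1-2|D|>0$. A pole of $R_0$ with residue $w$ contributes $2N|w|$ to $\mu_R([0,2\pi))$, whether or not it lies at $\pm1$.

After a dilation by $d$, Proposition \ref{key} applies with $\lambda=M/d\ge n/(12r)$. It gives
$$S_0\ge\Big(\frac2\pi\log\frac nr-O(1)\Big)B_0.$$
Together with \eqref{dual}, this proves the theorem.
\end{proof}

\section{The amplitude near a pole}

We now begin the proof of Proposition \ref{key}. The claim is trivial if $Y_*$ is empty or $\lambda$ is bounded, so we exclude these cases. The function $f=Gh$ has poles only on $Y_*$. For $y\in Y_*$ put
$$c_y=b_y|G(y)|=\mu_R(\{y\}),\qquad\rho_y=\frac14\min\big(1,\operatorname{dist}(y,Y_*\setminus\{y\})\big),$$
and define the \emph{amplitude}
$$A_y=|h(y+i)|\sup_{|z-y|\le2}|G(z)|.$$
We write $\sum'$ for a sum over one period, and set
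$$S=\mu_R([0,\Omega)),\qquad B=\sideset{}{'}\sum_{y\in Y_*}c_y,\qquad W=\int_0^\Omega|f(x+3i)|\,dx.$$
Our goal is to show that $\pi S\ge(2\log\lambda-O(1))B$. Most error terms will be measured against $W$.

\begin{lemma}[Amplitude bounds]\label{amp}\
\begin{itemize}
\item[(i)] (Total amplitude) $\sum'_{y\in Y_*}\rho_yA_y\ll W$.
\item[(ii)] (Crowded poles are weak) For $y\in Y_*$ one has $c_y\ll\rho_y^2A_y$, and
$$|f(z)|=\frac{c_y}{|z-y|}+O(\rho_yA_y)\qquad(0<|z-y|\le2\rho_y).$$
\end{itemize}
\end{lemma}

\begin{proof}
For non-real $z$ we have
$$|h'(z)|\le\sum_{y\in Y}\frac{b_y}{|z-y|^2}=\frac{|\Im h(z)|}{|\Im z|}.$$
So the gradient of $\log|h|$ has magnitude at most $1/|\Im z|$. It follows that
\begin{equation}\label{harnack}
|h(z)|\ll\frac{|h(y+i)|}{|\Im z|}\quad(|z-y|\le1),\qquad|h(y+i)|\ll|h(x+3i)|\quad(|x-y|\le3).
\end{equation}

The sub-mean value inequality on unit disks and vertical monotonicity give
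$$\sup_{|z-y|\le2}|G(z)|\ll\int_{y-3}^{y+3}|G(x+3i)|\,dx.$$
Hence $A_y\ll\int_{y-3}^{y+3}|f(x+3i)|\,dx$. The intervals $[y-\rho_y,y+\rho_y]$, $y\in Y_*$, are disjoint, so $\sum_{y\in Y_*:|y-x|\le3}\rho_y\ll1$ for every $x$. Summing over $y$ proves (i).

For (ii), write $\rho=\rho_y$. We claim that
\begin{equation}\label{Gsmall}
\sup_{|z-y|\le4\rho}|G(z)|\ll\rho^2\sup_{|z-y|\le2}|G(z)|.
\end{equation}
This is trivial if $\rho=1/4$. Otherwise, by (d), $G$ has two zeros within distance $4\rho$ of $y$. Dividing $G$ by the two corresponding linear factors and applying the maximum principle on $|z-y|\le2$ proves the claim.

The function $f_y(z)=(z-y)f(z)$ is holomorphic for $|z-y|<4\rho$. On the circle $|z-y|=3\rho$ we have $|(z-y)^2-9\rho^2|=6\rho|\Im z|$. So \eqref{harnack} and \eqref{Gsmall} give
$$\big((z-y)^2-9\rho^2\big)f_y(z)\ll\rho^4A_y$$
on this circle, and hence inside it. Therefore $f_y(z)\ll\rho^2A_y$ for $|z-y|\le2\rho$. As $|f_y(y)|=c_y$, the first assertion of (ii) follows. The second follows from the Schwarz lemma applied to $f_y-f_y(y)$.
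\end{proof}

\section{Summing over scales}

Let $0<\eta<1/10$ be a small absolute constant to be chosen later, and assume that $\lambda$ is large in terms of $\eta$. Dependence of implied constants on $\eta$ will be indicated. Put
$$\nu=\lambda^{1/2},\qquad t_0=\lambda^{-3/4},\qquad Y_{**}=\{y\in Y_*:\rho_y\ge\lambda^{-1/4}\},$$
and introduce the cutoffs
$$\varphi_y(z)=\sinc^2(\nu(z-y)),\qquad\varphi=\sum_{y\in Y_{**}}\varphi_y.$$
The function $\varphi$ has period $\Omega$ and lies in $\B_{2\nu}$.

For $0\le t\le t_0$ we have $\varphi_y(x+it)\ll(\nu|x-y|)^{-2}$. The points of $Y_{**}$ are $4\lambda^{-1/4}$-separated. So all terms of $\varphi(x+it)$, other than that of a point nearest to $x$, contribute $O(\lambda^{-1/2})$ in total. In particular $0\le\varphi\le1+O(\lambda^{-1/2})$ on $\R$, and thus
\begin{equation}\label{split}
(1+O(\lambda^{-1/2}))S\ge\int_{[0,\Omega)}\varphi\,d\mu_R+\int_{[0,\Omega)}|1-\varphi|\,d\mu_R.
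\end{equation}
We will estimate the first integral on vertical lines, and the second on a horizontal line.

\subsection{The microscopic contribution}

\begin{lemma}\label{micro}
We have
$$\pi\int_{[0,\Omega)}\varphi\,d\mu_R\ge2\sideset{}{'}\sum_{y\in Y_{**}}c_y\Big(\log\frac\lambda\nu-O(1)\Big).$$
\end{lemma}

\begin{proof}
Let $y\in Y_{**}$ and $\beta=1+2\nu$. The function $(z-y)\varphi_y(z)R(z)$ is $(\lambda-\beta)$-decaying. For $t>0$ we have
$$\varphi_y(y+it)\ge1,\qquad|G(y+it)|\ge|G(y)|,\qquad|h(y+it)|\ge|\Im h(y+it)|\ge\frac{b_y}t.$$
So \eqref{point}, Theorem \ref{dsthm} and \eqref{tanh} give
$$\int_\R\frac{t|\xi-y|}{(\xi-y)^2+t^2}\varphi_y(\xi)\,d\mu_R(\xi)\ge c_y(\tanh\lambda t-\beta t).$$
Integrate against $dt/t$ over $0<t<1/\beta$. The left side becomes at most $\frac\pi2\int_\R\varphi_y\,d\mu_R$, and the right side becomes $c_y(\log\frac\lambda\nu+O(1))$. Summing over $y$ in one period completes the proof.
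\end{proof}

\subsection{Passing to a horizontal line}

Write $f_0(x)=|f(x+it_0)|$. Apply \eqref{line} at height $t_0$ to $R$ and to $(1-\varphi)R$. By Theorem \ref{dsthm} and \eqref{tanh}, we obtain $\int_0^\Omega f_0\ll S$ and
$$\pi\int_{[0,\Omega)}|1-\varphi|\,d\mu_R\ge(1-O(\lambda^{-1/4}))\int_0^\Omega f_0(x)|1-\varphi(x+it_0)|\,dx.$$

For $y\in Y_{**}$ let $I_y=[y-\eta\rho_y,y+\eta\rho_y]$. These intervals are disjoint. Let $E$ be the part of $[0,\Omega)$ lying outside all of them. For $x\in E$ we have $\varphi(x+it_0)=O_\eta(\lambda^{-1/2})$. For $x\in I_y$ we have, with an absolute constant $C\ge1$,
$$|1-\varphi(x+it_0)|\ge\chi(x-y)-O(\lambda^{-1/2}),\qquad\chi(v):=\Big(1-\frac C{\nu^2v^2}\Big)_+.$$
Consequently,
\begin{equation}\label{horiz}
\pi\int_{[0,\Omega)}|1-\varphi|\,d\mu_R\ge\sideset{}{'}\sum_{y\in Y_{**}}\int_{I_y}f_0(x)\chi(x-y)\,dx+\int_Ef_0-O_\eta(\lambda^{-1/4}S).
\end{equation}
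Since $t_0\le\rho_y$, Lemma \ref{amp}(ii) gives
\begin{equation}\label{local}
f_0(x)=\frac{c_y}{|x-y+it_0|}+O(\rho_yA_y)\qquad(x\in I_y).
\end{equation}

\subsection{The mesoscopic contribution}

For $|v|\ge1/\nu$ we have $t_0\le1/\nu\le|v|$, and so
$$\frac{\chi(v)}{|v+it_0|}\ge\frac1{|v|}-O\Big(\frac1{\nu^2|v|^3}\Big).$$
We integrate over $1/\nu\le|v|\le\eta\rho_y$, and use \eqref{local} and Lemma \ref{amp}(i). This yields
\begin{equation}\label{meso}
\sideset{}{'}\sum_{y\in Y_{**}}\int_{I_y}f_0(x)\chi(x-y)\,dx\ge2\sideset{}{'}\sum_{y\in Y_{**}}c_y\log(\nu\rho_y)-O_\eta(B)-O(\eta W).
\end{equation}

\subsection{The macroscopic contribution}

The next lemma supplies a positive multiple of $W$ that does not depend on $\eta$.

\begin{lemma}\label{macro}
There is an absolute constant $c>0$ such that
$$\int_Ef_0\ge cW-O(B+\eta W).$$
\end{lemma}

\begin{proof}
Define a periodic weight by $\omega(x)=|x-y|/(\eta\rho_y)$ on each $I_y$, and $\omega(x)=1$ elsewhere. By \eqref{local},
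$$\int_{I_y}\omega f_0\le2c_y+O(\eta\rho_yA_y).$$
In view of Lemma \ref{amp}(i), it suffices to prove that $W\ll\int_0^\Omega\omega f_0$.

Let $x_0\in\R$ and $k(x)=\Poi_{3-t_0}(x_0-x)$. The function $f(z)e^{iz}$ is bounded and holomorphic for $\Im z\ge t_0$. Hence
$$\log|f(x_0+3i)|\le3+\int_\R k\log f_0.$$
We have $\int_{I_y}\log\frac1\omega=|I_y|$, and $k$ varies by a bounded factor on each $I_y$. Therefore $\int_\R k\log\frac1\omega\ll\int_\R k=1$. Jensen's inequality now gives
$$|f(x_0+3i)|\ll\exp\int_\R k\log(\omega f_0)\le\int_\R k\,\omega f_0.$$
Integrating over $x_0\in[0,\Omega)$ proves the claim.
\end{proof}

\subsection{Absorbing the loss from crowding}

Combining \eqref{split}, \eqref{horiz}, \eqref{meso} and Lemmas \ref{micro} and \ref{macro}, we arrive at
$$(\pi+O_\eta(\lambda^{-1/4}))S\ge2\sideset{}{'}\sum_{y\in Y_{**}}c_y\log(\lambda\rho_y)-O_\eta(B)+(c-O(\eta))W.$$
If $y\in Y_*\setminus Y_{**}$, then $\log\lambda\le4\log\frac1{\rho_y}$. Hence
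$$\sideset{}{'}\sum_{y\in Y_{**}}c_y\log(\lambda\rho_y)\ge B\log\lambda-4\sideset{}{'}\sum_{y\in Y_*}c_y\log\frac1{\rho_y}.$$
In the last sum, the terms with $\rho_y\ge\eta$ contribute $O_\eta(B)$. By Lemma \ref{amp}, the other terms contribute
$$\ll\sideset{}{'}\sum_{y\in Y_*:\ \rho_y<\eta}\rho_y^2A_y\log\frac1{\rho_y}\ll\eta W\log\frac1\eta.$$
Thus
$$(\pi+O_\eta(\lambda^{-1/4}))S\ge(2\log\lambda-O_\eta(1))B+\Big(c-O\Big(\eta\log\frac1\eta\Big)\Big)W.$$
Fix $\eta$ so small that the coefficient of $W$ is nonnegative. Since $\lambda^{-1/4}\log\lambda\ll1$, we obtain $\pi S\ge(2\log\lambda-O(1))B$. This proves Proposition \ref{key}, and with it Theorem \ref{main}.

\section{Proof of Theorem \ref{beur}}

The upper bounds are contained in \eqref{upper}. For the lower bounds we may assume that $\eps$ is small, since both constants are at least $1$. In this section, $o(1)$ refers to the limit $\ell\to\infty$ with all other parameters fixed.

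\subsection{Sampling}

Let $D^-(\Lambda)\le1$, and fix $0<\delta<\eps$. There are half-open intervals $J$ of length $\ell\to\infty$ containing at most $(1+o(1))\ell$ points of $\Lambda$. Adjoin to these points a grid of spacing $1/10$ in each of the two end subintervals of $J$ of length $\sqrt\ell$. Then add further points to form a set $X\subset J$ of even size $2M=(1+o(1))\ell$.

Apply Theorem \ref{trig}, rescaled to period $\ell$, with $m=\lfloor(1-\eps-\delta)\ell/2\rfloor$. We obtain an $\ell$-periodic $T\in\B_{\pi(1-\eps-\delta)}$ with $|T|\le1$ on $X$ and
$$\|T\|\ge\kappa(\eps+\delta)-O\Big(\eps^{1/2}\log\frac2\eps\Big)-o(1)\ge2.$$

Let $|T|$ attain its maximum at $x_0\in J$. By Bernstein's inequality, $|T|>1$ within distance $1/10$ of $x_0$. So $x_0$ lies in neither end subinterval. The function
$$\frac{T(x)}{\|T\|}\sinc(\pi\delta(x-x_0))$$
belongs to $\B_{\pi(1-\eps)}$ and has norm $1$. Its magnitude is at most $1/\|T\|$ on $\Lambda\cap J$, and at most $1/(\pi\delta\sqrt\ell)$ outside $J$. Hence
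$$K_s(\Lambda,\pi(1-\eps))\ge\min(\|T\|,\pi\delta\sqrt\ell).$$
Letting $\ell\to\infty$ and then $\delta\to0$ proves part (i).

\subsection{Interpolation}

Let $D^+(\Lambda)\ge1$, and suppose that $K_i(\Lambda,\pi(1+\eps))<K<\infty$. There are intervals of length $\ell\to\infty$ containing at least $n=\lfloor(1-\eps)\ell\rfloor$ points of $\Lambda$. Select $n$ such points, and map the concentric interval of length $(1+\eps)\ell$ affinely onto $[0,\pi]$. The selected points become points $\theta_1,\dots,\theta_n$ at distance $\gg\eps$ from $0$ and $\pi$.

Let $a_k$ be the signs supplied by Theorem \ref{main}(i) for the nodes $\cos\theta_k$, with $r=\lceil10\eps n\rceil$. By hypothesis there is $f\in\B_{(1+\eps)^2\ell}$ with $\|f\|\le K$ and $f(\theta_k)=a_k$ for all $k$.

Fix an even nonnegative Schwartz function $\phi\in\B_1$ of integral $1$. Let $\psi$ be the convolution of $1_{[0,\pi]}$ with $\eps\ell\,\phi(\eps\ell\,\cdot)$. Then $\psi\ge0$, $\psi(\theta_k)=1-o(1)$ uniformly in $k$, and
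$$\sum_{j\in\Z}\sum_\pm\psi(\pm\theta+2\pi j)=1.$$
By Poisson summation, the formula
$$p(\cos\theta)=\sum_{j\in\Z}\sum_\pm(f\psi)(\pm\theta+2\pi j)$$
defines a real polynomial of degree at most $(1+\eps)^2\ell+\eps\ell\le n+r$. It obeys $\|p\|_{[-1,1]}\le K$, and $a_kp(\cos\theta_k)\ge1-o(1)$ for all $k$. Applying Theorem \ref{main}(i) to $(1+o(1))p$ gives $K\ge\frac2\pi\log\frac1\eps-O(1)$. This proves part (ii).

\end{document}
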